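\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\title[Global dimension of $C(K)$]{Commutative $C^*$-algebras of every even global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\R}{\mathscr R}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We show that a $C^*$-algebra can have finite global homological dimension greater than $2$, and that every even number occurs. More precisely, for every compact space $K$ such that the Banach space $C(K)$ is isomorphic to some $c_0(\Gamma)$, the global dimension and the bidimension of the Banach algebra $C(K)$ both equal twice the global dimension of the ring of locally constant functions on $K$. For the space of subsets of $\aleph_k$ with at most $N$ elements, the common value is $2\min\{N,k+1\}$.

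Using resolutions by $c_0$-sums of ideals and a lemma on slices of projective tensor products, we also prove that both dimensions are additive when such an algebra is tensored with an arbitrary unital Banach algebra. This extends Tabaldyev's additivity theorem beyond metrizable spaces.
\end{abstract}

\maketitle

\section{\bf Introduction and the main result}

In \cite{H72} Helemskii gave a method for computing and estimating the global dimension of a Banach algebra $\A$. The global dimension $\dg\A$ is the supremum of the projective dimensions of the left Banach $\A$-modules. The bidimension $\db\A\ge\dg\A$ is the least $n$ such that the continuous Hochschild cohomology $H^{n+1}(\A,Y)$ vanishes for every Banach bimodule $Y$. By Helemskii's global dimension theorem (see \cite{H89}), $\dg C(K)\ge2$ for every infinite compact Hausdorff space $K$. This leads to the question of which values $\dg C(K)$ and $\db C(K)$ can take, and first of all whether they can be finite and greater than $2$.

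Moran \cite{Moran} constructed a compact space with $\dg C(K)=\infty$. Tabaldyev \cite{T06a,T14} proved that both dimensions equal $2$ when $K$ is infinite and metrizable and some derived set of finite order is empty. For these spaces he also showed that tensoring a unital Banach algebra with $C(K)$ raises each dimension by exactly $2$; related lower bounds are due to Selivanov \cite{Sel}. More is known about other invariants. The small global dimension of $C(K)$ was related to the continuum hypothesis by Anno and Krichevets \cite{AK}. The strict dimensions, defined with the injective tensor product, were studied by Kurmakaeva \cite{Kurm}, and Tabaldyev \cite{T06b} showed that they take every value. For the ordinary dimensions of $C^*$-algebras, however, we have found no finite value other than $0$ and $2$ in the literature.

In this paper we show that all even values occur, and we compute both dimensions for a natural class of compact spaces. For a cardinal $\kappa$ and an integer $N\ge0$, let
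$$\sigma_N(\kappa):=\{t\subset\kappa : |t|\le N\},$$
with the compact topology inherited from $\{0,1\}^\kappa$. We write $\ot$ for the projective tensor product.

\begin{thm}\label{T:main}
Let $K$ be a nonempty closed subset of $\sigma_N(\kappa)$, and let $p$ be the global dimension, in the sense of ring theory, of the ring of locally constant complex functions on $K$. Then $p\le N$ and the following hold.
\begin{enumerate}
\item[(i)] $\dg C(K)=\db C(K)=2p$.
\item[(ii)] For every nonzero unital Banach algebra $\B$,
$$\dg\big(C(K)\ot\B\big)=2p+\dg\B,\qquad \db\big(C(K)\ot\B\big)=2p+\db\B.$$
\item[(iii)] If $N\ge1$ and $K=\sigma_N(\aleph_k)$ for an ordinal $k$, then $p=\min\{N,k+1\}$.
\end{enumerate}
\end{thm}

Thus $C(\sigma_N(\aleph_{N-1}))$ has global dimension and bidimension $2N$. By a theorem of Marciszewski \cite{Mar}, the compact spaces that embed in some $\sigma_N(\kappa)$ are exactly those for which the real Banach space $C(K)$ is isomorphic to some $c_0(\Gamma)$. They include all Eberlein compacta of weight less than $\aleph_\omega$ with an empty derived set of finite order \cite{GKL}. The infinite metrizable members of the class are the spaces treated by Tabaldyev, and for them $p=1$.

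If $K$ is finite, then $p=0$ and $C(K)\ot\B$ is a finite direct sum of copies of $\B$, so the theorem is immediate. The case of interest is that of infinite $K$, where the ring is not semisimple and so $p\ge1$.

The proof has three parts.

In section 2 we resolve the layers of a finite filtration of $C(K)$ by $c_0$-sums of ideals. We show that their projective dimensions are the same in the Banach and in the algebraic sense (Lemma \ref{L:compare}).

In section 3 we prove that these dimensions are additive under tensor products (Proposition \ref{P:add}). This is the source of the factor $2$.

In section 4 we compute the bidimension, construct a left module that attains it, and evaluate $p$ for $\sigma_N(\aleph_k)$.

Several ingredients come from earlier work. Phillips's lemma and the unboundedness of triangular truncation already appear in Helemskii's proof of the global dimension theorem. The reduction of additivity to a question about coretractions follows Selivanov and Tabaldyev. The dependence of algebraic dimension on cardinality goes back to Pierce \cite{Pierce} and Osofsky \cite{Os}. The use of disjoint stationary sets to make a map respect submodules is familiar from the theory of almost free modules \cite{EM}.

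\section{\bf Resolutions by $c_0$-sums of ideals}

In this section we reduce the projective dimensions of certain Banach $C(K)$-modules to pure algebra. We follow the conventions of \cite{H89}. Algebras and modules are unital, and maps between Banach modules are bounded. An exact complex is \emph{admissible} if it splits as a complex of Banach spaces, and resolutions of Banach modules are admissible by definition. A \emph{coretraction} is a module map with a left inverse that is a module map. Projective dimension is denoted by $\pd$, and $\db\B$ is the projective dimension of $\B$ over $\B\ot\B^{op}$.

We will use the following standard criterion, for Banach modules and for ordinary modules alike. If $(F,\partial)$ is a projective resolution of $X$ and $n\ge0$, then $\pd X\le n$ if and only if there is a module map $h$ of degree one on $F$ such that
\begin{equation}\label{e:h}
\partial h+h\partial=1\quad\text{on }F_{n+1}.
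\end{equation}
Indeed, if $\pd X\le n$, then $F$ is homotopy equivalent to a resolution that vanishes in degree $n+1$. Conversely, \eqref{e:h} gives $\Ext^{n+1}(X,\cdot)=0$. In particular, if $F$ has length $n\ge1$, then $\pd X<n$ if and only if $F_n\to F_{n-1}$ is a coretraction.

From now on $K$ is as in Theorem \ref{T:main}, $\A:=C(K)$, and $\R\subset\A$ is the ring of locally constant functions. For a finite set $r\subset\kappa$, let $u_r$ be the indicator function of the clopen set $U_r:=\{t\in K: r\subset t\}$. For clopen $V$ we identify $C(V)$ with the ideal $\A1_V$. Put
$$D_j:=\{t\in K:|t|=j\},\qquad J_j:=\{f\in\A: f(t)=0\text{ whenever }|t|<j\},$$
so that $\A=J_0\supset J_1\supset\dots\supset J_{N+1}=0$. For $D\subset D_j$, the space $c_0(D)$ is an $\A$-module under pointwise multiplication. Its finitely supported elements form an $\R$-module $c_{00}(D)$. When $D=\{s\}$ we write $\mathbb C_s$ for both.

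\begin{lem}\label{L:basis}
\begin{enumerate}
\item[(i)] Restriction to $D_j$ gives an admissible sequence
$$0\to J_{j+1}\to J_j\to c_0(D_j)\to0,$$
and $(J_j\cap\R)/(J_{j+1}\cap\R)\cong c_{00}(D_j)$.
\item[(ii)] The map $c\mapsto\sum_{t\in K}c(t)u_t$ is a Banach space isomorphism of $c_0(K)$ onto $\A$, where $K$ is regarded as a discrete set in $c_0(K)$. It maps $c_0(U_r)$ onto $C(U_r)$ and $c_{00}(K)$ onto $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $K$ has at most $2^N$ subsets, so the map in (ii) has norm at most $2^N$. The function $u_t$ vanishes at every $t'\ne t$ with $|t'|\le|t|$. Hence the map is injective, and the points of $D_j$ are isolated in the compact set $\{t\in K:|t|\le j\}$.

It follows that $f|_{D_j}\in c_0(D_j)$ for $f\in J_j$, and that
$$f-\sum_{t\in D_j}f(t)u_t\in J_{j+1}.$$
If $f$ is locally constant, the sum is finite. If $f$ is supported in $U_r$, the sum involves only points $t\in U_r$. This proves (i), and repeating the subtraction for $j=0,\dots,N$ proves (ii).
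\end{proof}

Fix $j$ and a nonempty set $D\subset D_j$. We now resolve $c_0(D)$ by a complex of Koszul type. Let $I_k$ be the set of pairs $i=(s,r)$ such that $s\in D$, $r\subset\kappa\setminus s$, $|r|=k$, and the set $V_i:=U_{s\cup r}$ is nonempty. Put
$$I:=\bigcup_kI_k,\qquad I(t):=\{i\in I:t\in V_i\}.$$
Then $|I(t)|\le L:=3^N$ for all $t\in K$, and $I_k=\emptyset$ for $k>N$.

Let $F_k$ be the $c_0$-sum of the ideals $C(V_i)$, $i\in I_k$, and let $e_i$ be the function $1_{V_i}$ in the $i$-th summand. Let $F_k^0\subset F_k$ be the algebraic direct sum of the $\R$-modules $\R e_i$. For $r=\{\alpha_1<\dots<\alpha_k\}$ define module maps by
$$\partial e_{(s,r)}:=\sum_{l=1}^k(-1)^{l-1}u_{s\cup r}\,e_{(s,r\setminus\{\alpha_l\})},\qquad \epsilon\, e_{(s,\emptyset)}:=\delta_s\in c_0(D).$$
They are bounded because $|I(t)|\le L$.

\begin{lem}\label{L:res}
The complex $F$ is a projective resolution of the Banach $\A$-module $c_0(D)$, and each $F_k$ is isomorphic as a Banach space to some $c_0(\Gamma)$. The complex $F^0$ is a projective resolution of the $\R$-module $c_{00}(D)$.
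\end{lem}

\begin{proof}
Each $\R e_i$ is a direct summand of $\R$, so $F_k^0$ is projective. For a finite sum $\sum f_ie_i\in F_k$ with $f_i\in C(V_i)$ and for independent random signs $\varepsilon_i$,
\begin{equation}\label{e:signs}
\sum_if_i\otimes e_i=\E\Big(\sum_i\varepsilon_if_i\Big)\otimes\Big(\sum_i\varepsilon_ie_i\Big).
\end{equation}
This element has norm at most $L\max_i\|f_i\|$ in $\A\ot F_k$. Thus $\sum f_ie_i\mapsto\sum f_i\otimes e_i$ extends to a module map that is a right inverse of the multiplication $\A\ot F_k\to F_k$. So $F_k$ is projective.

By Lemma \ref{L:basis}, the vectors $u_te_i$ with $i\in I_k$ and $t\in V_i$ are equivalent to the unit vector basis of a space $c_0(\Gamma)$. They span $F_k^0$ algebraically and $F_k$ topologically. In this basis the augmented complex is a direct sum of finite complexes, one for each pair $s\subset t$ with $s\in D$ and $t\in K$.

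For $t=s$ the summand is the isomorphism $\mathbb Cu_se_{(s,\emptyset)}\to\mathbb C\delta_s$. For $t\ne s$ it is spanned by the vectors $u_te_{(s,r)}$ with $r\subset t\setminus s$, and it is the augmented chain complex of the simplex on $t\setminus s$. Taking the cone over a vertex contracts each of these complexes with norm one. Both augmented complexes are therefore exact, and the Banach one is admissible.
\end{proof}

Evaluation at $t\in K$ maps $F$ onto a complex $F(t)$ with basis $I(t)$, and $\|x\|=\sup_t\|x(t)\|_\infty$ for $x\in F_k$. By a \emph{field} we mean a family $g=(g(t))_{t\in K}$ of linear maps on the spaces $F(t)$. Its matrix entries $g(t)_{i'i}$ are defined for $t\in V_i\cap V_{i'}$. Call $g$ \emph{column-finite} if for each $i$ there are only finitely many $i'$ such that $g(t)_{i'i}\ne0$ for some $t$.

Every module map on $F$ is given by a field, and every module map on $F^0$ is given by a column-finite field. Conversely, a column-finite field whose entries are locally constant and uniformly bounded defines module maps on both $F^0$ and $F$. Sums and products of column-finite fields are column-finite.

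The next lemma is the first of our two main technical steps.

\begin{lem}\label{L:compare}
For $n\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\pd_\A c_0(D)\le n$.
\item[(ii)] $\pd_\R c_{00}(D)\le n$.
\item[(iii)] There is a column-finite field $h$ of degree one such that $\partial h(t)+h(t)\partial=1$ on $F_{n+1}(t)$ for every $t\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:h}, (ii) implies (iii). For the other implications we use the following observation. If $g$ is a field of degree one, then $\Theta:=\partial g+g\partial$ commutes with $\partial$, so for every polynomial $q$,
\begin{equation}\label{e:q}
\partial\,\big(q(\Theta)g\big)+\big(q(\Theta)g\big)\,\partial=q(\Theta)\Theta.
\end{equation}

Assume (i), choose $h$ as in \eqref{e:h}, and let $\eta:=1/(4L^2)$. Each $h(e_i)$ has only finitely many coordinates of norm at least $\eta$. Deleting the other coordinates gives a column-finite field $g$ with $\|g(t)-h(t)\|\le L\eta$. Since $\|\partial(t)\|\le L$, we have $\|\Theta(t)-1\|\le1/2$ on $F_{n+1}(t)$. By the Cayley--Hamilton theorem there is a polynomial $q_t$ of degree less than $L$ such that $q_t(\Theta(t))\Theta(t)=1$ on $F_{n+1}(t)$. The field $t\mapsto q_t(\Theta(t))g(t)$ is column-finite because the degrees of the $q_t$ are bounded. By \eqref{e:q} it satisfies (iii).

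Now assume (iii). We will replace $h$ by a field with locally constant, uniformly bounded entries, which gives both (i) and (ii). Make $I$ a directed graph by drawing an arrow $i\to i'$ whenever $\partial(t)_{i'i}\ne0$ or $h(t)_{i'i}\ne0$ for some $t$. Only finitely many arrows leave each vertex. Hence the set $W_i$ of vertices that can be reached from $i$ in at most $L$ steps is finite.

For $t\in V_i$, let $C(i,t)$ be the strongly connected component of $i$ in the subgraph induced on $I(t)$. Since $|I(t)|\le L$, this component lies in $W_i$. It is therefore also the strongly connected component of $i$ in the subgraph induced on $I(t)\cap W_i$. Consequently $C(i,t)$ is a locally constant function of $t\in V_i$.

For fixed $t$, the components of $I(t)$ can be ordered so that $\partial(t)$ and $h(t)$ are both block triangular. Let $\partial_C$ be the diagonal block of $\partial(t)$ on a component $C$; it depends only on $C$. Taking diagonal blocks in (iii), we see that the equation
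$$\partial_Cg_C+g_C\partial_C=1\quad\text{in degree }n+1$$
has a solution $g_C$ of degree one. The matrix $\partial_C$ has size at most $L$ and entries in $\{0,\pm1\}$, so up to relabelling only finitely many such equations occur. We may therefore fix one solution $g_C$ for each set $C$ that occurs, with a uniform bound on all entries.

Let $g(t)$ be the direct sum of the $g_C$ over the components $C$ of $I(t)$. The field $g$ is column-finite, with locally constant and uniformly bounded entries. On $F_{n+1}(t)$ the matrix $\Theta(t)$ is block triangular with identity diagonal blocks, so $(1-\Theta(t))^L=0$ there. By \eqref{e:q}, the field
$$\sum_{m=0}^{L-1}(1-\Theta)^mg$$
satisfies \eqref{e:h}. It too is column-finite, with locally constant and uniformly bounded entries.
\end{proof}

\begin{cor}\label{C:p}
For $s\in K$ let $p(s):=\pd_\R\mathbb C_s$. Then
$$\pd_\A c_0(D)=\max_{s\in D}p(s)\qquad\text{and}\qquad p=\max_{s\in K}p(s)\le N.$$
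\end{cor}

\begin{proof}
By Lemma \ref{L:res}, $p(s)\le N$. The first formula follows from Lemma \ref{L:compare}, because $c_{00}(D)=\bigoplus_{s\in D}\mathbb C_s$. Any $\R$-module $X$ has the finite filtration $(J_j\cap\R)X$. By Lemma \ref{L:basis}, its $j$-th factor is a quotient of a direct sum of copies of $c_{00}(D_j)$, and so is a direct sum of simple modules $\mathbb C_s$. Hence $\pd_\R X\le\max_sp(s)$.
\end{proof}

\section{\bf Slices and the additivity of projective dimension}

Our aim here is to show that tensoring with $c_0(D)$ raises projective dimension by exactly $\pd_\A c_0(D)$. We first express the failure of a map to be a coretraction by means of a linear functional. For a Banach space $P$, let $\mathbb B(P)$ be the algebra of bounded operators on $P$.

\begin{lem}\label{L:tau}
Let $d:P\to P'$ be a map of Banach $\A$-modules that has a bounded linear left inverse but is not a coretraction. Then there is a functional $\tau\in\mathbb B(P)^*$ such that
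\begin{enumerate}
\item[(i)] $\tau(1)=1$,
\item[(ii)] $\tau$ vanishes on the operators of finite rank, and
\item[(iii)] $\tau(Sd)=0$ for every module map $S:P'\to P$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose there is no such $\tau$. By the Hahn--Banach theorem, $\|1-Sd-H\|<1$ for some module map $S$ and some $H$ of finite rank. Then $1-Sd$ has essential spectral radius less than $1$. So the Riesz projection $\Pi$ of $Sd$ at $0$ is defined and has finite rank; it is zero if $Sd$ is invertible. It is a module map, and $Sd$ is invertible on $(1-\Pi)P$. Hence $1-\Pi=S_1d$ for a module map $S_1$.

Let $\ell$ be a bounded linear left inverse of $d$. For $y\in P'$, average the vectors $u^{-1}\Pi\ell(uy)$ over the unitary group of $\A$, using an invariant mean. This is possible because the group is abelian and $\Pi P$ is finite dimensional. Since the unitaries span $\A$, the result is a module map $S_2:P'\to\Pi P$, and $S_2d=\Pi$. Thus $(S_1+S_2)d=1$, a contradiction.
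\end{proof}

Slicing with $\tau$ produces, a priori, only elements of a second dual. Our second main step shows that for spaces of type $c_0$ they lie in the original space.

\begin{lem}\label{L:slice}
Let $P$ be a complemented subspace of some $c_0(\Gamma)$, and let $\tau\in\mathbb B(P)^*$ vanish on the operators of finite rank. For every Banach space $Y$ and every bounded operator $T:P\to P\ot Y$ there is a unique vector $\tau_Y(T)\in Y$ such that
$$g(\tau_Y(T))=\tau\big((1\otimes g)T\big)\quad\text{for all }g\in Y^*.$$
Moreover, $\|\tau_Y(T)\|\le\|\tau\|\,\|T\|$.
\end{lem}

\begin{proof}
After composing with the inclusion of $P$ and a projection onto $P$, we may assume that $P=c_0(\Gamma)$. We may also assume that $\|\tau\|\le1$. The formula $z(g):=\tau((1\otimes g)T)$ defines an element $z\in Y^{**}$ with $\|z\|\le\|T\|$, and we must show that $z\in Y$.

Let $G\subset\Gamma$ be finite and let $Q$ be the coordinate projection onto $\Gamma\setminus G$. Then $|\tau(S)|=|\tau(QSQ)|\le\|QSQ\|$ for all $S\in\mathbb B(P)$. By the bipolar theorem, $\tau$ is a weak$^*$ limit of convex combinations of functionals $S\mapsto f(Sx)$, where $x\in c_0(\Gamma)$ and $f\in\ell^1(\Gamma)$ have norm at most one and are finitely supported in $\Gamma\setminus G$. We write such a convex combination as $S\mapsto\E f(Sx)$, where $(x,f)$ is a random pair taking finitely many values.

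Suppose that $\dist(z,Y)>\theta>0$. We choose functionals $g_k\in Y^*$, random pairs $(x_k,f_k)$ and vectors $z_k\in Y$ recursively. The restriction of $z$ to the annihilator of $\{z_1,\dots,z_{k-1}\}$ has norm greater than $\theta$. So this annihilator contains some $g_k$ with $\|g_k\|\le1$ and $z(g_k)=\theta$. By the previous paragraph, we can then choose $(x_k,f_k)$, supported away from all coordinates used earlier, so that
$$z_k:=\E(f_k\otimes1)(Tx_k)$$
satisfies $\operatorname{Re}g_i(z_k)>\theta/2$ for $i=1,\dots,k$. Thus
\begin{equation}\label{e:tri}
\operatorname{Re}g_i(z_k)>\theta/2\quad(i\le k),\qquad g_i(z_k)=0\quad(i>k).
\end{equation}

Fix $m\ge2$. For $1\le i,k\le m$ put $\beta_{ik}:=1/(k-i)$ if $i\ne k$, and $\beta_{kk}:=0$. By Hilbert's inequality, the matrix $(\beta_{ik})$ has norm at most $\pi$ on $\ell^2$. Take the pairs $(x_k,f_k)$ to be independent, and let $\varepsilon_1,\dots,\varepsilon_m$ be random signs, independent of each other and of the pairs. Set
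$$x:=\sum_{k=1}^m\varepsilon_kx_k,\qquad b:=\sum_{i,k=1}^m\beta_{ik}\,\varepsilon_k\,f_k\otimes g_i\in(P\ot Y)^*.$$
Then $\|b\|\le\pi m$, and $\|x\|\le1$ because the $x_k$ have disjoint supports. Averaging first over the signs and then over the pairs gives
$$\E\,b(Tx)=\sum_{i,k=1}^m\beta_{ik}\,g_i(z_k).$$
By \eqref{e:tri},
$$\pi m\|T\|\ \ge\ \frac\theta2\sum_{1\le i<k\le m}\frac1{k-i}\ \ge\ \frac\theta2\,m(\log m-1).$$
This fails for large $m$. Hence $z\in Y$.
\end{proof}

\begin{prop}\label{P:add}
Let $D\subset D_j$ be nonempty, let $\B$ be a unital Banach algebra, and let $Z$ be a nonzero Banach $\B$-module. Then
$$\pd_{\A\ot\B}\big(c_0(D)\ot Z\big)=\pd_\A c_0(D)+\pd_\B Z.$$
\end{prop}

\begin{proof}
Put $a:=\pd_\A c_0(D)$ and $b:=\pd_\B Z$. The tensor product of two projective resolutions is a projective resolution, so the left side is at most $a+b$. It is at least $b$, because projective $\A\ot\B$-modules are projective over $\B$, and $Z$ is a direct summand of $c_0(D)\ot Z$ over $\B$. We may therefore assume that $a\ge1$ and $b<\infty$.

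Truncate the resolution $F$ at degree $a$. Its last map is
$$d:P:=F_a/\partial F_{a+1}\longrightarrow P':=F_{a-1}.$$
The module $P$ is projective, hence isomorphic to a direct summand of $F_a$. By Lemma \ref{L:res}, it is isomorphic to a complemented subspace of some $c_0(\Gamma)$. The map $d$ has a bounded linear left inverse but is not a coretraction. Choose $\tau$ as in Lemma \ref{L:tau}.

Let $\psi:Y\to Y'$ be the last map of a projective resolution of $Z$ of length $b$; if $b=0$, take $Y=Z$ and $Y'=0$. Then $\psi$ is not a coretraction. Up to a sign, the last map of the tensor product of the two resolutions is
$$(d\otimes1,\,1\otimes\psi):P\ot Y\longrightarrow(P'\ot Y)\oplus(P\ot Y').$$
It suffices to show that this map is not a coretraction. Suppose, on the contrary, that there are $\A\ot\B$-module maps $\lambda$ and $\mu$ with
\begin{equation}\label{e:retr}
\lambda(d\otimes1)+\mu(1\otimes\psi)=1.
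\end{equation}

For $y'\in Y'$ define $T_{y'}:P\to P\ot Y$ by $T_{y'}x:=\mu(x\otimes y')$. By Lemma \ref{L:slice}, the formula $\rho(y'):=\tau_Y(T_{y'})$ defines a bounded linear map $\rho:Y'\to Y$. For $w\in\B$ we have $T_{wy'}=(1\otimes w)T_{y'}$, and hence $\rho(wy')=w\rho(y')$.

Now let $y\in Y$ and $g\in Y^*$. The operator $S:P'\to P$ given by $Sx':=(1\otimes g)\lambda(x'\otimes y)$ is an $\A$-module map. By \eqref{e:retr},
$$Sd+(1\otimes g)T_{\psi y}=g(y)1.$$
Applying $\tau$ gives $g(\rho\psi y)=g(y)$. So $\rho\psi=1$ and $\psi$ is a coretraction, a contradiction.
\end{proof}

\begin{rem}
The algebraic analogue of Proposition \ref{P:add} is false. For $K=\sigma_1(\aleph_0)$, the module $\mathbb C_\emptyset$ has dimension $1$ over $\R$, and $\mathbb C_\emptyset\otimes\mathbb C_\emptyset$ still has dimension $1$ over $\R\otimes\R$. An identity of the form \eqref{e:retr} is obtained there by cutting $\mathbb N\times\mathbb N$ into two triangles. Lemma \ref{L:slice} rules out such a cut in the projective tensor norm.
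\end{rem}

\section{\bf The bidimension and the global dimension}

We now pass from the layers $c_0(D_j)$ to $\A$ itself. Throughout this section $K$ is infinite, so that $p\ge1$. Let $\B$ be a unital Banach algebra and let $Z$ be a nonzero Banach $\B$-module. Put
$$\D:=\A\ot\B,\qquad\C:=\A\ot\A\ot\B.$$
If $X$ is an $\A$-module, we regard $X\ot Z$ as a $\C$-module by letting both copies of $\A$ act on $X$.

\begin{prop}\label{P:db}
$\pd_\C(\A\ot Z)=2p+\pd_\B Z$.
\end{prop}

\begin{proof}
Let $b:=\pd_\B Z$. If $b=\infty$, the claim follows by restriction to $\B$, so assume that $b<\infty$. For each nonempty $D_j$, let $p_j:=\max_{s\in D_j}p(s)$.

As in \eqref{e:signs}, the map $\delta_s\mapsto\delta_s\otimes\delta_s$ is bounded, and it makes $c_0(D_j)$ a direct summand of $c_0(D_j)\ot c_0(D_j)$ over $\A\ot\A$. In turn, $\mathbb C_s=\mathbb C_s\ot\mathbb C_s$ is a direct summand of $c_0(D_j)$ for each $s\in D_j$. By Corollary \ref{C:p} and two applications of Proposition \ref{P:add},
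$$\pd_\C\big(c_0(D_j)\ot c_0(D_j)\ot Z\big)=2p_j+b,\qquad\pd_\C(\mathbb C_s\ot\mathbb C_s\ot Z)=2p(s)+b.$$
Hence
$$\pd_\C\big(c_0(D_j)\ot Z\big)=2p_j+b.$$

Put $m:=2p+b\ge2$. By Lemma \ref{L:basis}, the sequences
\begin{equation}\label{e:ses}
0\to J_{j+1}\ot Z\to J_j\ot Z\to c_0(D_j)\ot Z\to0
\end{equation}
are admissible. Their long exact sequences give $\pd_\C(\A\ot Z)\le m$.

For the reverse inequality, let $j$ be the largest index with $p_j=p$. Choose a $\C$-module $Y$ with $\Ext^m(c_0(D_j)\ot Z,Y)\ne0$. By the choice of $j$, the module $J_{j+1}\ot Z$ has dimension at most $m-2$. So $\Ext^{m-1}(J_{j+1}\ot Z,Y)=0$, and \eqref{e:ses} gives $\Ext^m(J_j\ot Z,Y)\ne0$. For each $i<j$ the map
$$\Ext^m(J_i\ot Z,Y)\to\Ext^m(J_{i+1}\ot Z,Y)$$
is onto, because $c_0(D_i)\ot Z$ has dimension at most $m$. Therefore $\Ext^m(\A\ot Z,Y)\ne0$.
\end{proof}

To treat the global dimension we need a left module that retains the second action of $\A$. Recall Phillips's lemma \cite[Chapter VII]{Diestel}: if $\varphi_m\to0$ weak$^*$ in $(\ell^\infty)^*$, then $\sum_l|\varphi_m(\delta_l)|\to0$.

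\begin{lem}\label{L:left}
There is a Banach $\A$-module $X$ such that
$$\pd_\D(X\ot Z)\ge\pd_\C(\A\ot Z).$$
\end{lem}

\begin{proof}
For a $\D$-module $W$, let $G(W)$ be its bar resolution, with $G_k(W)=\D^{\ot(k+1)}\ot W$. On $G(\A\ot Z)$, let the second copy of $\A$ act on the factor $\A$ of $\A\ot Z$. This makes $G(\A\ot Z)$ a resolution of $\A\ot Z$ by free $\C$-modules.

Choose a regular uncountable cardinal $\nu$ larger than the number of clopen subsets of $K$ and larger than the number of $\D$-module maps of degree one on $G(\A\ot Z)$. The stationary set of ordinals below $\nu$ of cofinality $\omega$ splits into $\nu$ disjoint stationary sets \cite[Chapter 8]{Jech}. So we can choose pairwise disjoint stationary subsets $\Sigma_V$ of it, one for each clopen $V\subset K$.

Call a strictly increasing sequence $(\alpha_m)$ in $\nu$ a \emph{$V$-ladder} if its supremum lies in $\Sigma_V$. Let $X\subset\ell^\infty(\nu,\A)$ be the closed linear span, over all clopen $V$, of the bounded families that are supported on a $V$-ladder and take values in $C(V)$. This is an $\A$-submodule. It contains all finitely supported families, as one sees by taking $V=K$. Ladders with different suprema have finite intersection, and so for every $V$-ladder $(\alpha_m)$,
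\begin{equation}\label{e:ladder}
\|(1-1_V)\,x(\alpha_m)\|\to0\quad\text{for all }x\in X.
\end{equation}

Suppose that $\pd_\D(X\ot Z)\le n$, and choose $h$ on $G(X\ot Z)$ as in \eqref{e:h}. Let $\iota_\alpha:\A\to X$ and $\pi_\alpha:X\to\A$ be the coordinate inclusion and projection, and use the same symbols for the induced chain maps. Since $\pi_\alpha\iota_\alpha=1$, each $\pi_\alpha h\iota_\alpha$ is a $\D$-module map on $G(\A\ot Z)$ that satisfies \eqref{e:h}. By the choice of $\nu$, there is a map $\bar h$ such that
$$\Lambda:=\{\alpha<\nu:\pi_\alpha h\iota_\alpha=\bar h\}$$
is unbounded in $\nu$. It remains to show that $\bar h$ commutes with the second action of $\A$, since then $\pd_\C(\A\ot Z)\le n$.

Fix a clopen set $V$, and let $v$ denote the second action of $1_V$ on $G(\A\ot Z)$. The limit points of $\Lambda$ form a closed unbounded set, which meets $\Sigma_V$. Hence $\Lambda$ contains a $V$-ladder $(\alpha_m)$. By \eqref{e:ladder}, the uniformly bounded operators
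$$(1-v)\pi_{\alpha_m}:G_{k+1}(X\ot Z)\to G_{k+1}(\A\ot Z)$$
tend to zero on elementary tensors, and hence strongly.

Let $\xi\in\D^{\ot(k+1)}$, $f\in C(V)$, $z\in Z$ and $\varphi\in G_{k+1}(\A\ot Z)^*$. For $c\in\ell^\infty$, let $x_c\in X$ take the value $c_lf$ at $\alpha_l$ for each $l$, and vanish elsewhere. The functionals
$$\varphi_m(c):=\varphi\big((1-v)\pi_{\alpha_m}h(\xi\otimes x_c\otimes z)\big)$$
tend to zero weak$^*$ on $\ell^\infty$. By Phillips's lemma, $\varphi_m(\delta_m)\to0$. But
$$\varphi_m(\delta_m)=\varphi\big((1-v)\bar h(\xi\otimes f\otimes z)\big)$$
does not depend on $m$, so it is zero. Thus $(1-v)\bar hv=0$. The same argument for $K\setminus V$ gives $v\bar h(1-v)=0$, so $\bar h$ commutes with $v$. Since the functions $1_V$ span a dense subalgebra of $\A$, the proof is complete.
\end{proof}

It remains to evaluate $p$ for the full spaces $\sigma_N(\aleph_k)$. We use two classical results, in which $n\ge0$ is an integer.

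\smallskip
\noindent\emph{Osofsky's theorem} \cite{Os}. A commutative von Neumann regular ring in which every ideal is generated by at most $\aleph_n$ elements has global dimension at most $n+1$.

\smallskip
\noindent\emph{Kuratowski's free set theorem} \cite{Kur}. Let $\kappa\ge\aleph_n$, and let $\Phi$ assign a finite subset of $\kappa$ to each $n$-element subset of $\kappa$. Then there is a set $t\subset\kappa$ with $n+1$ elements such that $\alpha\notin\Phi(t\setminus\{\alpha\})$ for all $\alpha\in t$.

\begin{prop}\label{P:sigma}
If $N\ge1$ and $K=\sigma_N(\aleph_k)$, then $p=\min\{N,k+1\}$.
\end{prop}

\begin{proof}
Put $m:=\min\{N,k+1\}$. By Corollary \ref{C:p}, $p\le N$. The ring $\R$ is von Neumann regular, and by Lemma \ref{L:basis} it has a linear basis of cardinality $\aleph_k$. If $k$ is finite, Osofsky's theorem gives $p\le k+1$. Hence $p\le m$ in all cases.

Suppose that $p\le m-1$. Apply Lemma \ref{L:compare} with $D=\{\emptyset\}$ and $n=m-1$ to obtain a column-finite field $h$. Here the indices are simply the subsets of $\aleph_k$ with at most $N$ elements. For $|r|=m-1$, let $\Phi(r)$ be the union of the finitely many sets $r'$ such that $h(t)_{r'r}\ne0$ for some $t$.

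Let $t$ be any $m$-element subset of $\aleph_k$. Then $F_{m+1}(t)=0$, and so $h(t)\partial e_t=e_t$ in $F_m(t)$. Thus $h(t)_{t,\,t\setminus\{\alpha\}}\ne0$ for some $\alpha\in t$, and for this $\alpha$ we have $\alpha\in\Phi(t\setminus\{\alpha\})$. Since $\aleph_k\ge\aleph_{m-1}$, this contradicts Kuratowski's theorem.
\end{proof}

We can now assemble the proof of the theorem.

\begin{proof}[{\bf Proof of Theorem \ref{T:main}}]
The bound $p\le N$ is in Corollary \ref{C:p}, and (iii) is Proposition \ref{P:sigma}. Since (i) is the case $\B=\mathbb C$ of (ii), only (ii) remains. As noted in the introduction, we may assume that $K$ is infinite.

Apply Proposition \ref{P:db} to the algebra $\B\ot\B^{op}$ and its module $Z=\B$. This gives
$$\db(\A\ot\B)=2p+\db\B,$$
and in particular $\db\A=2p$. By Lemma \ref{L:left} and Proposition \ref{P:db}, $\dg(\A\ot\B)\ge2p+\pd_\B Z$ for every nonzero $\B$-module $Z$. Hence
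$$\dg(\A\ot\B)\ge2p+\dg\B.$$

The reverse inequality is standard, and we recall the argument. Let $Q$ be a projective bimodule resolution of $\A$ of length $2p$. The augmented complex splits as a complex of right $\A$-modules. So for every $\A\ot\B$-module $W$, the complex $Q\ot_\A W\to W$ is exact and admissible. Each $Q_k\ot_\A W$ is a direct summand of a module $\A\ot E\ot W$, where $E$ is a Banach space, $\A$ acts on the first factor and $\B$ acts on the last. Such a module has dimension at most $\pd_\B W$ over $\A\ot\B$. Therefore $\pd_{\A\ot\B}W\le2p+\dg\B$.
\end{proof}

\begin{rem}
The global dimension of an explicitly given commutative $C^*$-algebra can depend on the axioms of set theory. Let $K$ be the space of subsets of $\mathbb R$ with at most three elements. By Theorem \ref{T:main}, both dimensions of $C(K)$ equal $4$ if the continuum hypothesis holds, and both equal $6$ if it fails.

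The theorem excludes odd values whenever $C(K)$ is isomorphic to some $c_0(\Gamma)$. It says nothing about other compact spaces, and we do not know whether one of them gives an odd value.
\end{rem}

\end{document}
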